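\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

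\begin{document}
\title{The Power of Degree-Labeled Paths:\\ Optimal Matching of Power-Law Graphs Without Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the matching of two graphs, each obtained by keeping the edges of a sparse Chung--Lu power-law graph with a constant probability $s$. For exponent $2<\beta<3$ and maximum degree $\Theta(\sqrt n)$, Yu, Xu and Lin showed that $\Omega((\log n)^{4-\beta})$ random seeds suffice to match some constant fraction of the $n$ vertices without error. We show that no seeds are needed, and we determine the best possible fraction. Our algorithm runs in time $n^{1+o(1)}$ and, with probability $1-n^{-1+o(1)}$, makes no error and matches a fraction arbitrarily close to an explicit constant $\rho_3$. For $s<1$, no error-free estimator does better, whatever its running time. If $o(n)$ errors are allowed, the optimum is another explicit constant $\rho_2$, also attained in time $n^{1+o(1)}$. These results hold for every $\beta>2$, every diverging maximum weight, and every limiting seed fraction below one. In particular, matching a constant fraction of a power-law graph has no statistical--computational gap.
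\end{abstract}

\section{Introduction}\label{sec:intro}

In graph matching, one observes two correlated graphs and seeks the hidden correspondence between their vertices. Many of the networks that motivate the problem have bounded average degree and a power-law degree distribution. In such a network a positive fraction of the vertices cannot be identified. The natural goal is therefore to match as many vertices as possible while making no mistake.

The efficient algorithms with guarantees in this setting rely on \emph{seeds}, that is, correct pairs revealed in advance. Korula and Lattanzi~\cite{KL} analyzed preferential attachment graphs. For Chung--Lu graphs, Chiasserini, Garetto and Leonardi~\cite{CGL} and Bringmann, Friedrich and Krohmer~\cite{BFK} showed that $n^{\epsilon}$ high-degree seeds suffice, the latter with a quasilinear-time algorithm. With uniformly random seeds, \cite{CGL} needs $n^{1/2+\epsilon}$ of them. Yu, Xu and Lin~\cite{YXL} lowered this to $\Omega((\log n)^{4-\beta})$ by counting seeds in $D$-hop neighborhoods. Their theorem covers $2<\beta<3$ and matches $\Omega(n)$ vertices without error. They left the seedless case as an open direction.

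Later work on seedless matching does not provide an efficient algorithm for this model. The degree-profile algorithm of Ding, Fei and Wang~\cite{DFW} handles inhomogeneous graphs, but requires all expected degrees to be $\Omega(\log^2 n)$ and the correlation to be $1-O(\log^{-2}n)$. The $k$-core estimator of R\'acz and Sridhar~\cite{RS} searches over all matchings. So does the estimator of Vassaux~\cite{Vas}, who showed that the information-theoretic threshold for partial recovery in Chung--Lu graphs is the giant-component threshold of the intersection graph.

In this paper we remove the seeds, reach that threshold in almost linear time, and find the exact fraction that can be matched without error. Informally, let $\rho_k$ be the limiting fraction of vertices from which $k$ disjoint long paths start in the intersection graph. A formula is given in Section~\ref{sec:result}.

\begin{theorem}[Summary of main results]\label{thm:summary}
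Let $\beta>2$ and $0<s<1$, and let the maximum weight tend to infinity at any rate allowed by the model. Without seeds and in time $n^{1+o(1)}$, one can with high probability match $(\rho_3-o(1))n$ vertices with no error, or $(\rho_2-o(1))n$ vertices with $o(n)$ errors. Neither constant can be improved, even with unlimited computation and $o(n)$ random seeds. Both are positive for every $s$ when $\beta\le3$.
\end{theorem}

This contrasts with sparse \ER{} graphs. There, the known efficient seedless algorithms need $s^2$ to exceed Otter's constant $0.338\ldots$~\cite{GML,GMS,MWXY}, and there is low-degree evidence of hardness below it~\cite{DDL}. A power-law tail removes this barrier, even if it is truncated at a weight that grows arbitrarily slowly.

Our algorithm labels certain vertices by the rounded degrees of a few of their neighbors. Two paths with matching labels then play the role of a seed. The analysis has three main steps. First, we show that two paths with matching labels visit the same vertex at the same step. This holds although individual labels are often wrong, because no path of the relevant length meets many wrong labels. Second, three disjoint pairs of such paths certify a match. Third, a switching argument shows that three are necessary: an estimator that matches linearly many vertices having only two such paths errs with probability bounded away from zero.

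Several ingredients have precedents. Degrees of neighbors serve as signatures in~\cite{DMWX,DFW}, and degree information along paths in~\cite{MRT}. Disjoint paths to seeds are used by Mossel and Xu~\cite{MX}. Testing three disjoint branches is due to Ganassali, Massouli\'e and Lelarge~\cite{GML}, who obtain $o(n)$ errors. Cheng, Wang and Ying~\cite{CWY} obtain zero errors in \ER{} graphs from five branches and the absence of small connected subgraphs with two cycles. We use the same principle. Because our paths meet \emph{at the same step}, the numbers three and five drop to the optimal two and three. Our converse develops the idea of permuting isomorphic tree components from~\cite{GMLimp}. Finally, Du~\cite{Du} bounded the best overlap in sparse \ER{} graphs between the sizes of the $2$-core and the giant component of the intersection graph, and Vassaux~\cite{Vas} proved analogous bounds for inhomogeneous graphs. Those works do not give efficient algorithms or determine the error-free optimum.

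Our results are asymptotic. The parameters are chosen to keep the proofs short, and we make no claim about performance at practical sizes.

\section{Model}\label{sec:model}

We use the model of~\cite{YXL}, without the restriction $\beta<3$.

\begin{definition}\label{def:model}
Fix constants $\ow>0$ and $\beta>2$, and let $w_{\max}\to\infty$ with $w_{\max}\le\sqrt{n\ow}$. Put
\[
w_-=\ow\,\frac{\beta-2}{\beta-1},\qquad i_0=n\Big(\frac{w_-}{w_{\max}}\Big)^{\beta-1},\qquad w_i=w_-\Big(\frac{n}{i+i_0}\Big)^{\frac1{\beta-1}}\quad(i\in[n]).
\]
The Chung--Lu graph $G_0$ on $[n]$ contains each edge $ij$ independently with probability $p_{ij}=w_iw_j/(n\ow)$.
\end{definition}

For large $n$ all weights lie in $[w_-/2,w_{\max}]$. For $w_-\le x\le y\le w_{\max}$,
\begin{equation}\label{eq:count}
|\{i:w_i\in[x,y]\}|=nw_-^{\beta-1}\big(x^{1-\beta}-y^{1-\beta}\big)+O(1).
\end{equation}
Let $W$ have the Pareto law $\prob{W\ge x}=(w_-/x)^{\beta-1}$ for $x\ge w_-$, so that $\E W=\ow$. For $x\in(0,1]$, the weight $w_{\lceil nx\rceil}$ is at most $w_-x^{-1/(\beta-1)}$ and converges to it. Hence $\sum_iw_i\le n\ow$, and the empirical law of the weights converges to that of $W$, together with its mean.

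Fix a constant $s\in(0,1]$. The graphs $G_1$ and $G_2^\circ$ each keep every edge of $G_0$ with probability $s$, all choices being independent. Let $G_2=\pi(G_2^\circ)$ for an unknown permutation $\pi$. The \emph{intersection graph} is $H=G_1\cap G_2^\circ$. A pair $(u,v)$, with $u$ in $G_1$ and $v$ in $G_2$, is \emph{true} if $v=\pi(u)$ and \emph{fake} otherwise.

Each vertex joins a set $S$ independently with probability $\theta_n$, where $\theta_n\to\theta\in[0,1)$. The seed set is $\calS=\{(i,\pi(i)):i\in S\}$, and we also call the vertices of $S$ seeds. The main case is $\theta_n=0$. An estimator observes $(G_1,G_2,\calS)$ and outputs a matching $\calR$, that is, a set of pairs no two of which agree in their first or in their second coordinate.

\paragraph*{Notation}
We write $d_j(x)$ for the degree of $x$ in $G_j$, and $G[T]$ for an induced subgraph. Paths do not repeat vertices, and their length is their number of edges. Implied constants and the positive constants $c,C$ may depend on the fixed parameters. We always take $n$ sufficiently large.

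\section{Key Algorithmic Ideas}\label{sec:idea}

First, large degrees survive subsampling. A vertex of expected degree about $b$ has degrees in the two graphs that differ by about $\sqrt b$, however small $s$ is. Its degree rounded to a multiple of $b^{2/3}$ is thus nearly the same in both graphs, and takes about $b^{1/3}$ values. We call such vertices \emph{landmarks}.

Second, a vertex should be labeled by a \emph{small} number of landmarks. A vertex with about $r^2$ landmark neighbors keeps at least $r$ of them in both graphs. If $r$ is only polylogarithmic in $b$, two different vertices rarely have even one rounded landmark degree in common. We may therefore ask for agreement on just $r$ landmarks and ignore all disagreements. This is why no lower bound on $s$ appears.

Third, one label does not identify a vertex when $w_{\max}$ grows slowly, so we collect labels along paths. Under a power law, the labeled vertices make up a fraction $b^{-O(1)}$ of the graph, so a path can reach the next one in polylogarithmically many steps in $b$. The information in a label exceeds the cost of searching over those steps. As in~\cite{YXL}, paths avoid the hubs, which keeps neighborhoods small.

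\section{The Power-Law Path (PLP) Algorithm}\label{sec:alg}

\subsection{Algorithm description}

Let $K=\min\{w_{\max},\log^3n\}$ and $L=\log K$. The algorithm needs only $\beta$ and $K$. Set
\begin{gather*}
r=\lceil L^3\rceil,\qquad g=\lceil L^2\rceil,\qquad m=\lceil L^{-7/2}\log n\rceil,\qquad D=2mg,\\
b=K^{1/(4\beta)},\qquad a=r^2b^{\beta-2},\qquad \Delta=b^{2/3}.
\end{gather*}
Since $L\to\infty$ and $L\le3\log\log n$, we have $m\to\infty$ and
\begin{equation}\label{eq:scales}
K^{D}=n^{o(1)},\qquad r^{rm}=n^{o(1)},\qquad b^{rm}=n^{\omega(1)},\qquad e^{r^2m}=n^{\omega(1)}.
\end{equation}
Both $a$ and $b$ are at least $K^{c}$, and both are $o(K^{1/3})$, hence $o(\min\{w_{\max},\log n\})$. The ratio $a/b$ tends to $0$ if $\beta<3$ and to $\infty$ if $\beta\ge3$.

A \emph{landmark of $x$ in $G_j$} is a $G_j$-neighbor $z$ of $x$ with $d_j(z)\in[b,8b]$. The \emph{key set} $\calK_j(x)$ is empty unless $d_j(x)\in[a,8a]$ and $x$ has at most $r^3$ landmarks in $G_j$. In that case it consists of all $(\kappa_1,\dots,\kappa_r)\in\mathbb Z^r$ for which $x$ has distinct landmarks $z_1,\dots,z_r$ in $G_j$ with
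\[
|d_j(z_t)-\kappa_t\Delta|\le4\Delta\qquad(1\le t\le r).
\]
Thus $|\calK_j(x)|\le(9r^3)^r$. We write $x\approx y$ if $\calK_1(x)\cap\calK_2(y)\neq\emptyset$.

Let $V_j=\{x:d_j(x)\le\log^2n\}$ and $\widehat G_j=G_j[V_j]$.

\begin{definition}
A \emph{witness} for $(u,v)$ consists of a path $u=x_0,\dots,x_t$ in $\widehat G_1$ and a path $v=y_0,\dots,y_t$ in $\widehat G_2$, with $1\le t\le D$, such that
\[
(x_t,y_t)\in\calS\qquad\text{or}\qquad|\{1\le i\le t:x_i\approx y_i\}|\ge m.
\]
Witnesses for $(u,v)$ are \emph{disjoint} if their paths in $\widehat G_1$ pairwise share only $u$, and their paths in $\widehat G_2$ pairwise share only $v$.
\end{definition}

\begin{algorithm}[h]
\caption{The Power-Law Path (PLP) Algorithm.}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $G_1$, $G_2$, a possibly empty seed set $\calS$, and $k\in\{2,3\}$.
\STATE Compute all key sets and the subgraphs $\widehat G_1,\widehat G_2$.
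\STATE List the paths of length at most $D$ in $\widehat G_1$ and $\widehat G_2$. Find all witnesses by sorting the paths according to their keys and terminal seeds.
\STATE Let $\calC$ consist of $\calS$ and all pairs with $k$ disjoint witnesses.
\STATE \textbf{Output:} the set $\calR$ of pairs in $\calC$ that agree with no other pair of $\calC$ in either coordinate.
\end{algorithmic}
\end{algorithm}

Appendix~\ref{sec:complexity} gives the details of line 3 and bounds the running time.

\subsection{Intuition}

A vertex of weight about $a$ has about $ab^{2-\beta}=r^2$ landmarks. For two different such vertices, the expected number of landmark pairs with close degrees is about $r^4b^{-1/3}$. So $x\approx y$ has probability at most about $b^{-r/4}$, and $m$ such coincidences have probability $b^{-rm/4}=n^{-\omega(1)}$. There are only $n^{2+o(1)}$ pairs of paths, so no witness should arise by accident.

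If $H$ is supercritical, a surviving branch grows by a factor $e^{cg}=K^{\omega(1)}$ in $g$ steps. This is enough to find a vertex of weight about $a$. Almost every surviving branch should therefore contain a path that meets such a vertex every $g$ steps, and this path yields a witness. A true pair is then matched as soon as it has $k$ surviving branches.

\section{Main Results}\label{sec:result}

Define
\[
\phi(x)=\frac{\E\big[W(1-e^{-s^2Wx})\big]}{\ow},\qquad\Phi(x)=\theta+(1-\theta)\phi(x).
\]
Let $\zeta$ be the largest fixed point of $\Phi$ in $[0,1]$, and put
\begin{equation}\label{eq:rho}
\rho_k=\theta+(1-\theta)\,\prob{\Poi(s^2W\zeta)\ge k},\qquad k=1,2,3,
\end{equation}
where the probability is also over $W$. The first theorem gives the guarantee of the algorithm.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$ and $k\in\{2,3\}$. With probability at least $1-n^{-1+o(1)}$, Algorithm~\ref{alg} runs in time $n^{1+o(1)}$ and outputs at least $(\rho_k-\epsilon)n$ true pairs, together with no fake pair if $k=3$ and at most $n^{o(1)}$ fake pairs if $k=2$.
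\end{theorem}

The second theorem shows that both constants are optimal.

\begin{theorem}\label{thm:converse}
Let $s<1$, let $\pi$ be uniformly random, and fix $\epsilon>0$. Consider any estimator, which may be randomized and may know all model parameters. Let $X$ and $Z$ be its numbers of true and fake pairs.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\prob{Z=0}\to1$, then $\prob{X\le(\rho_3+\epsilon)n}\to1$.
\item If $Z/n\to0$ in probability, then $\prob{X\le(\rho_2+\epsilon)n}\to1$.
\item In all cases, $\prob{X\le(\rho_1+\epsilon)n}\to1$.
\end{enumerate}
\end{theorem}

Without seeds, part (iii) is known~\cite{GMLimp,Vas}. We include it because our proof gives it at no extra cost.

The function $\phi$ is strictly concave with $\phi(0)=0$. So for $\theta=0$ we have $\zeta>0$ exactly when $\phi'(0)=s^2\E W^2/\ow>1$, which is equivalent to
\begin{equation}\label{eq:threshold}
s^2\,\ow\,(\beta-2)^2>(\beta-1)(\beta-3).
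\end{equation}

\begin{corollary}\label{cor}
If \eqref{eq:threshold} holds, in particular if $2<\beta\le3$, then with probability at least $1-n^{-1+o(1)}$, Algorithm~\ref{alg} with $k=3$ and no seeds outputs $\Omega(n)$ true pairs and no fake pair in time $n^{1+o(1)}$. If \eqref{eq:threshold} fails, $s<1$ and $\pi$ is uniform, then with high probability every estimator outputs $o(n)$ true pairs, even with $o(n)$ random seeds.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:converse}(i) needs $s<1$. If $s=1$ and $(u,v)$ has $k$ disjoint witnesses, then so does $(u,\pi(u))$, as one sees by pairing each path in $\widehat G_1$ with its image. Line 5 then removes every fake pair, so even $k=2$ makes no error.
\end{remark}

\section{Analysis}\label{sec:proof}

Sections~\ref{sec:dep}--\ref{sec:pfmain} prove Theorem~\ref{thm:main}. The algorithm's output does not depend on how vertices are named, so there we take $\pi$ to be the identity. Sections~\ref{sec:switch} and~\ref{sec:pfconv} prove Theorem~\ref{thm:converse}. All lemmas are proved in Appendix~\ref{sec:postponed}.

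\subsection{Deal with the Dependency Issues}\label{sec:dep}

Keys depend on degrees, and hence on the edges that form the paths. Following~\cite{YXL}, we compare sets defined by degrees with sets defined by weights. Let
\[
U_0=\{i:w_i\le\log n\},\qquad U=\{i:w_i\le\log^3n\},\qquad F=G_0[U].
\]
Weights in $U$ are at most $K$. With $\lambda=K^3$ we thus have $p_{ij}\le\lambda/n$ for $i,j\in U$. Put $N=2(8\lambda)^{2D}\log^2n$, which is $n^{o(1)}$ by \eqref{eq:scales}.

\begin{lemma}\label{lmm:structure}
With probability at least $1-n^{-1+o(1)}$, the following event $\calE$ holds.
\begin{enumerate}[label=(\alph*),nosep]
\item $U_0\subset V_j\subset U$ for $j=1,2$, and $G_0$ has $O(n)$ edges.
\item Every ball of radius $2D$ in $F$ has at most $N$ vertices.
\item Every connected subgraph of $F$ on at most $10D$ vertices has at most one cycle.
\item $F$ has at most $n^{o(1)}$ cycles of length at most $4D$.
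\end{enumerate}
\end{lemma}

At the scales $a$ and $b$, which are below $\log n$, such a comparison cannot hold for all vertices. We show instead that it holds for most vertices of \emph{every} path. Let $\mu_x=s_nw_x$, where $s_n=s\sum_iw_i/(n\ow)\to s$. Then $|\E d_j(x)-\mu_x|\le1$. Define
\begin{align*}
A&=\{x:\mu_x\in[2a,4a]\},&\oA&=\{x:\mu_x\in[a/2,16a]\},\\
B&=\{x:\mu_x\in[2b,4b]\},&\oB&=\{x:\mu_x\in[b/2,16b]\}.
\end{align*}
The sets $\oA$ and $\oB$ are disjoint subsets of $U_0$. Let $h=\min\{a,b\}$. A vertex $x\in U$ is \emph{bad} if at least one of the following holds:
\begin{enumerate}[label=(B\arabic*),nosep,leftmargin=4em]
\item $|d_j(x)-\mu_x|>\max\{\mu_x,h\}^{2/3}$ for some $j\in\{1,2\}$;
\item $x\in\oA$ and $x$ has more than $r^3$ $G_0$-neighbors in $\oB$;
\item $x\in A$ and $x$ has fewer than $r$ $H$-neighbors in $B$.
\end{enumerate}
A vertex of $U$ is \emph{clean} if neither it nor any of its $F$-neighbors is bad.

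\begin{lemma}\label{lmm:fewbad}
With probability at least $1-n^{-1+o(1)}$, every path in $F$ of length at most $D$ has at most $m/4$ vertices that are not clean.
\end{lemma}

For clean vertices, the relation $\approx$ is controlled by weights.

\begin{lemma}\label{lmm:clean}
On $\calE$, the following hold for all clean vertices $x,y$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $x\in A$, then $x\approx x$.
\item If $x\approx y$, then $x,y\in\oA$. Moreover, $x$ has distinct $G_0$-neighbors $z_1,\dots,z_r\in\oB$ and $y$ has distinct $G_0$-neighbors $z_1',\dots,z_r'\in\oB$ with $|\mu_{z_t}-\mu_{z_t'}|\le22\Delta$ for all $t$.
\end{enumerate}
\end{lemma}

\subsection{Exclude Fake Pairs}

The next lemma says that every witness behaves like a pair of equally long paths to a seed.

\begin{lemma}\label{lmm:meet}
With probability at least $1-n^{-1+o(1)}$, every witness $(x_0,\dots,x_t;\,y_0,\dots,y_t)$ has $x_i=y_i$ for some $1\le i\le t$.
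\end{lemma}

Disjoint witnesses for a fake pair therefore create short cycles, by the following deterministic fact.

\begin{lemma}\label{lmm:spider}
Let $u\ne v$. Let $P_1,\dots,P_k$ be paths from $u$ that pairwise share only $u$, and let $Q_1,\dots,Q_k$ be paths from $v$ that pairwise share only $v$. Suppose that $P_i$ and $Q_i$ have the same positive length and the same last vertex, for each $i$. Then the union of the $2k$ paths contains a cycle if $k=2$, and at least two cycles if $k=3$.
\end{lemma}

\subsection{Match True Pairs}

For $u\in U$, let $\calT_n(u)$ be the following branching process. The root has type $u$. An individual of type $i$ has weight $w_i$ and, independently for each $j\in U$, has $\Poi(p_{ij})$ children of type $j$. Each edge is marked as belonging to $G_1$ and to $G_2^\circ$ independently with probability $s$ each. Each individual is a seed independently with probability $\theta_n$.

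A \emph{local property} of $u$ is a property of the subgraph of $F$ induced by the ball of radius $D$ around $u$, with its weights, edge marks and seeds. It may depend on $n$. The standard branching process coupling (cf.~\cite{NR}) gives the following.

\begin{lemma}\label{lmm:local}
Fix $\epsilon>0$ and a local property. With probability at least $1-n^{-1+o(1)}$, the number of $u\in U$ with this property is within $\epsilon n$ of $\sum_{u\in U}\prob{\text{the root of $\calT_n(u)$ has the property}}$.
\end{lemma}

An \emph{arm} is a path $x_0,\dots,x_t$ in $H[U_0]$ with $1\le t\le D$ such that either $x_t$ is a seed, or $t=D$ and $x_g,x_{2g},\dots,x_{2mg}\in A$. A vertex $u\in U_0$ is \emph{$k$-anchored} if it is a seed or if it starts $k$ arms that pairwise share only $u$.

\begin{lemma}\label{lmm:anchored}
Fix $\epsilon>0$ and $k\in\{2,3\}$. With probability at least $1-n^{-1+o(1)}$, at least $(\rho_k-\epsilon)n$ vertices are $k$-anchored.
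\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

Assume $\calE$ and the events of Lemmas~\ref{lmm:fewbad}, \ref{lmm:meet} and~\ref{lmm:anchored}, the last with $\epsilon/2$.

Every arm lies in both $\widehat G_1$ and $\widehat G_2$. If it does not end at a seed, then at least $2m-m/4\ge m$ of $x_g,\dots,x_{2mg}$ are clean vertices of $A$. By Lemma~\ref{lmm:clean}(a), every arm paired with itself is a witness. Hence $\calC$ contains $(u,u)$ for every $k$-anchored $u$.

Now let $(u,v)\in\calC$ be fake. Cut each of its $k$ disjoint witnesses at an index given by Lemma~\ref{lmm:meet}. The resulting paths lie in $F$ and satisfy the hypotheses of Lemma~\ref{lmm:spider}. Their union is connected and has at most $2kD$ edges. For $k=3$ it has two cycles, contradicting Lemma~\ref{lmm:structure}(c). So $\calC$ has no fake pair, and $\calR=\calC$.

For $k=2$ the union contains a cycle of length at most $4D$, each vertex of which is within distance $2D$ of both $u$ and $v$. By Lemma~\ref{lmm:structure}(b) and (d), $\calC$ has at most $N^2n^{o(1)}=n^{o(1)}$ fake pairs. Each of them causes at most two true pairs to be removed in line 5.

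In both cases $\calR$ has at least $(\rho_k-\epsilon)n$ true pairs. On the same events, Appendix~\ref{sec:complexity} bounds the running time. \qed

\subsection{Bound All Estimators by Switching}\label{sec:switch}

Now let $s<1$, let $\pi$ be uniform, and put $J=G_1\cup G_2^\circ$. Given an integer $M$ and $j\in\{0,1,2\}$, call a vertex set $T\ni u$ a \emph{$j$-cluster of $u$} if
\begin{enumerate}[label=(C\arabic*),nosep,leftmargin=4em]
\item $|T|\le M$, $T\cap S=\emptyset$, and $J[T]=H[T]$ is a tree;
\item exactly $j$ edges of $H$ leave $T$, all of them incident to $u$;
\item every vertex in $T$ or $J$-adjacent to $T$ has weight and $J$-degree at most $M$.
\end{enumerate}
A vertex is \emph{$j$-loose} if it has a $j$-cluster. A $0$-cluster is a component of $H$, so distinct $0$-clusters are disjoint.

\begin{lemma}\label{lmm:loose}
For every $\epsilon>0$ there are constants $M$ and $c>0$ such that the following event $\calG$ has probability $1-o(1)$.
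\begin{enumerate}[label=(\alph*),nosep]
\item For $k=1,2,3$, all but at most $(\rho_k+\epsilon)n$ vertices are $j$-loose for some $j<k$.
\item Every tree on at most $M$ vertices is isomorphic to $H[T']$ for at least $cn$ different $0$-clusters $T'$.
\end{enumerate}
\end{lemma}

Exchanging the partners of a $j$-cluster with those of an isomorphic $0$-cluster destroys $j$ common edges. This lowers the likelihood by a factor $O(n^j)$, while there are $\Omega(n)$ possible exchanges. Comparing the two gives the next lemma.

\begin{lemma}\label{lmm:switch}
For any estimator, let $Y_j$ be the number of $j$-loose vertices that it matches correctly, and let $Z$ be its number of fake pairs. Then, with $C$ depending also on the constants in Lemma~\ref{lmm:loose},
\[
\E[Y_0\ind_{\calG}]\le C,\qquad\E[Y_1\ind_{\calG}]\le C\,\E Z,\qquad\E[Y_2\ind_{\calG}]\le Cn\sqrt{\prob{Z\ge1}}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{sec:pfconv}

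Apply Lemma~\ref{lmm:loose} with $\epsilon/2$. On $\calG$ we have $X\le(\rho_k+\epsilon/2)n+\sum_{j<k}Y_j$. Take $k=3,2,1$ in cases (i), (ii), (iii), respectively. Since $Z\le n$, we have $\E Z=o(n)$ in cases (i) and (ii). In each case Lemma~\ref{lmm:switch} gives $\E[Y_j\ind_\calG]=o(n)$ for all $j<k$. Markov's inequality completes the proof. \qed

\section{Conclusion}

Sparse power-law graphs can be matched without seeds in almost linear time, throughout the range in which a constant fraction can be matched at all. For $s<1$, the optimal fraction is $\rho_3$ with no errors and $\rho_2$ with $o(n)$ errors, and $o(n)$ random seeds change neither. We have not determined the largest number of true pairs when linearly many errors are allowed. It lies between $(\rho_2-o(1))n$ and $(\rho_1+o(1))n$, and the corresponding question is also left open in~\cite{Du,Vas}. It would also be useful to find parameters for which the method works well on networks of practical size.

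\appendix

\section{Computational Complexity Analysis}\label{sec:complexity}

Assume $\calE$ and the event of Lemma~\ref{lmm:meet}. Degrees and landmarks take $O(n)$ time to compute. Each key set takes a further $n^{o(1)}$ time, by \eqref{eq:scales}.

A graph with at most one cycle has at most two paths between any two vertices. Applying Lemma~\ref{lmm:structure}(c) to a union of three paths, we see that two vertices of $F$ are joined by at most two paths of length at most $D$. So each vertex starts at most $2N$ such paths, and depth-first search lists all paths in line 3 in time $n^{1+o(1)}$.

For each path $x_0,\dots,x_t$ in $\widehat G_j$, create a record $(t,I,(\kappa^i)_{i\in I})$ for every $I\subset[t]$ of size $m$ and every choice of keys $\kappa^i\in\calK_j(x_i)$. If $x_t$ is the $j$th coordinate of a seed, also create the record consisting of $t$ and that seed. By \eqref{eq:scales}, a path has at most $1+2^D(9r^3)^{rm}=n^{o(1)}$ records. A path in $\widehat G_1$ and a path in $\widehat G_2$ form a witness exactly when they have a common record. After sorting, we can therefore list the witnesses, each at most $n^{o(1)}$ times.

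By Lemma~\ref{lmm:meet}, if $(u,v)$ has a witness then $u$ and $v$ are within distance $2D$ in $F$. So at most $nN$ pairs have a witness, and each has at most $(2N)^2$. Line 4 can try all $k$-tuples of witnesses of each such pair, and line 5 is another sort. The total time is $n^{1+o(1)}$.

\section{Postponed Proofs}\label{sec:postponed}

\subsection{Supporting Theorems}

\begin{theorem}[Bernstein's inequality, see~\cite{DP}]\label{thm:bern}
If $X$ is a sum of independent Bernoulli variables and $t>0$, then $\prob{|X-\E X|\ge t}\le2\exp\big(-\frac{t^2}{2(\E X+t/3)}\big)$.
\end{theorem}

\begin{theorem}[A special case of Finner's inequality~\cite{Fin}]\label{thm:finner}
Let each of the events $E_1,\dots,E_q$ be determined by a subfamily of a finite family of independent random variables. If each variable belongs to at most two of the subfamilies, then $\prob{\bigcap_iE_i}\le\prod_i\prob{E_i}^{1/2}$.
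\end{theorem}

\subsection{Proof of the Main Results}

\subsubsection{Proof of Lemma~\ref{lmm:structure}}

Part (a) fails with probability $n^{-\omega(1)}$, by Theorem~\ref{thm:bern} and a union bound.

For (b), explore $F$ breadth-first from a vertex. If generation $t$ has at most $n_t=(8\lambda)^t\log^2n$ vertices, then the size of the next is dominated by a binomial variable of mean at most $\lambda n_t$. It exceeds $n_{t+1}$ with probability at most $e^{-\log^2n}$. Take a union bound over starting vertices and $t<2D$, and note that $\sum_{t\le2D}n_t\le N$.

For (c), a connected graph with two cycles contains two cycles that meet in a path, meet in a vertex, or are disjoint and joined by a path. In each case it contains a path on some number $t$ of vertices, with two further edges among those vertices. The expected number of these in $F$ with $t\le10D$ is at most
\[
\sum_{t\le10D}t^4n^t(\lambda/n)^{t+1}=n^{-1+o(1)}.
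\]

For (d), the expected number of cycles of length at most $4D$ is at most $\nu=4D\lambda^{4D}=n^{o(1)}$. When (c) holds, these cycles are vertex-disjoint. The probability that there are $t=\lceil8\nu+\log^2n\rceil$ vertex-disjoint ones is at most $\nu^t/t!\le(e/8)^t=n^{-\omega(1)}$. \qed

\subsubsection{Proof of Lemma~\ref{lmm:fewbad}}

A \emph{comb} is a tree formed by a path of length at most $D$ with at most one extra leaf attached to each path vertex. Fix a comb $R$ with vertices in $U$, and condition on $R\subset F$. The state of a vertex pair is its membership in $G_0$, $G_1$ and $G_2$. Under the conditioning, these states remain independent.

Let $x$ be a vertex of $R$. It has degree at most three in $R$, so the conditional mean of $d_j(x)$ is within $4$ of $\mu_x$. By Theorem~\ref{thm:bern}, (B1) has conditional probability at most $4\exp(-h^{1/3}/4)$, and $h^{1/3}\ge K^c\gg r^2$. By \eqref{eq:count}, both $B$ and $\oB$ have total weight $\Theta(nb^{2-\beta})$. So for $x\in\oA$, the counts in (B2) and (B3) have conditional mean $\Theta(ab^{2-\beta})=\Theta(r^2)$. Theorem~\ref{thm:bern} now gives
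\[
\prob{x\text{ is bad}\mid R\subset F}\le e^{-cr^2}.
\]
Whether $x$ is bad depends only on the pairs that contain $x$. Put $q=\lceil m/16\rceil$. By Theorem~\ref{thm:finner}, any $q$ given vertices of $R$ are all bad with conditional probability at most $e^{-cr^2q/2}$.

There are at most $(D+1)8^{D+1}$ shapes of a comb with $q$ distinguished vertices. Each has at most $n\lambda^{2D+1}$ copies in $F$ in expectation. By \eqref{eq:scales}, the probability that $F$ contains a comb with $q$ bad vertices is at most $n^{1+o(1)}e^{-cr^2q/2}=n^{-\omega(1)}$.

Finally, suppose that $\calE$ holds and that some path of length at most $D$ has more than $m/4$ vertices that are not clean. Assign to each of them a bad vertex equal or $F$-adjacent to it. By Lemma~\ref{lmm:structure}(c), a vertex off the path has at most two neighbors on it, and the path has at most one chord. So no bad vertex is assigned more than four times, and at least $q$ distinct ones are assigned. Attach each of them that is off the path to one path vertex to which it was assigned. This gives a comb in $F$ with at least $q$ bad vertices. \qed

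\subsubsection{Proof of Lemma~\ref{lmm:clean}}

Let $z\in U$ be a vertex that is not bad, and let $f\in\{a,b\}$. Since $h\le f$ and $f\to\infty$, the failure of (B1) gives, for $j=1,2$,
\begin{equation}\label{eq:sandwich}
\mu_z\in[2f,4f]\ \Longrightarrow\ d_j(z)\in[f,8f]\ \Longrightarrow\ \mu_z\in[f/2,16f].
\end{equation}
It also gives $|d_j(z)-\mu_z|\le3\Delta$ if $z\in B$, and $|d_j(z)-\mu_z|\le7\Delta$ if $z\in\oB$.

A landmark in $G_j$ has degree at most $8b\le\log^2n$, so on $\calE$ it lies in $U$. Hence the landmarks of a clean vertex are not bad, and by \eqref{eq:sandwich} they lie in $\oB$.

For (a), we have $d_j(x)\in[a,8a]$ by \eqref{eq:sandwich}. Since (B2) fails, $x$ has at most $r^3$ landmarks in each graph. Since (B3) fails, it has distinct $H$-neighbors $z_1,\dots,z_r\in B$. These are not bad, so they are landmarks in both graphs. Let $\kappa_t$ be an integer nearest to $\mu_{z_t}/\Delta$. Then $(\kappa_1,\dots,\kappa_r)\in\calK_1(x)\cap\calK_2(x)$.

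For (b), we have $x,y\in\oA$ by \eqref{eq:sandwich}. A common key gives landmarks $z_t$ of $x$ and $z_t'$ of $y$ with $|d_1(z_t)-d_2(z_t')|\le8\Delta$. Hence $|\mu_{z_t}-\mu_{z_t'}|\le(7+8+7)\Delta$. \qed

\subsubsection{Proof of Lemma~\ref{lmm:meet}}

Assume $\calE$ and the event of Lemma~\ref{lmm:fewbad}. Suppose that a witness, with paths $P=(x_i)$ and $Q=(y_i)$, has $x_i\ne y_i$ for all $i\ge1$. It does not end in a seed. So there are at least $m/2$ indices $i\ge1$ for which $x_i$ and $y_i$ are clean and $x_i\approx y_i$. Each set $\{x_i,y_i\}$ intersects at most two other such sets. We can thus choose a set $I$ of $q=\lceil m/6\rceil$ of these indices such that the $2q$ vertices $x_i,y_i$ with $i\in I$ are distinct.

For each $i\in I$, Lemma~\ref{lmm:clean}(b) shows that $x_i,y_i\in\oA$, and gives $r$ pairs of edges $(x_iz,\,y_iz')$ with $(z,z')$ in
\[
\Pi=\{(z,z')\in\oB\times\oB:|\mu_z-\mu_{z'}|\le22\Delta\}.
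\]
All these $2qr$ edges are distinct, because $\oA$ and $\oB$ are disjoint. At most eight edges of $P\cup Q$ meet $\{x_i,y_i\}$. So for each $i\in I$ we can keep $r-8$ pairs that use no edge of $P\cup Q$.

The structure formed by $P$, $Q$, $I$ and the retained edges makes no reference to degrees. We bound its expected number of occurrences in $F$. First, summing over all pairs of paths of length $t$ with vertices in $U$,
\[
\sum_{P,Q}\prob{P\cup Q\subset F}\le n\lambda^t\cdot n(\lambda+2)^t.
\]
Indeed, given $P$, each step of $Q$ either follows an edge of $P$, in at most two ways, or uses one of at most $n$ other pairs, each present with probability at most $\lambda/n$. Second, \eqref{eq:count} gives $|\Pi|=O(nb^{1-\beta}\cdot nb^{-\beta}\Delta)$. So for all $x,y\in\oA$,
\[
\sum_{(z,z')\in\Pi}p_{xz}p_{yz'}=O\big(a^2b^{3-2\beta}\Delta\big)=O\big(r^4b^{-1/3}\big)\le b^{-1/4}.
\]
Distinct edges are independent, and there are at most $2^D$ choices of $I$. The expected number of structures is therefore at most
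\[
D\,n^2(\lambda+2)^{2D}\,2^D\,b^{-(r-8)q/4}=n^{-\omega(1)},
\]
by \eqref{eq:scales}. \qed

\subsubsection{Proof of Lemma~\ref{lmm:spider}}

Let $R$ be the union, which is connected, and let $z_i$ be the last vertex of $P_i$ and $Q_i$. For $i\ne j$, both $P_i\cup P_j$ and $Q_i\cup Q_j$ are paths from $z_i$ to $z_j$. They are different, since after $|P_i|=|Q_i|$ steps one is at $u$ and the other is at $v$. So $R$ contains a cycle $O$.

Let $k=3$, and suppose that $O$ is the only cycle. Deleting its edges leaves disjoint trees, each containing exactly one vertex of $O$. Two vertices in the same tree are joined by only one path in $R$. So $z_1,z_2,z_3$ lie in different trees.

A vertex outside $O$ can lie on a path from $z_i$ to $z_j$ only if it is in the tree of $z_i$ or of $z_j$. Since $u$ lies on such a path for all three choices of $\{i,j\}$, it lies on $O$. The same holds for $v$. One of the three paths from $u$, say $P_1$, starts with an edge outside $O$, and so stays in the tree containing $u$. Every path from $v$ to $z_1$ must then pass through $u$ and continue along $P_1$. Thus $|Q_1|>|P_1|$, a contradiction. \qed

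\subsubsection{Proof of Lemma~\ref{lmm:local}}

Fix distinct $u,v\in U$. We couple their marked balls of radius $D$ with the first $D$ generations of independent copies of $\calT_n(u)$ and $\calT_n(v)$. Declare $u$ and $v$ discovered. Process in breadth-first order all vertices within distance $D$ of $u$, and then of $v$.

When $i$ is processed and $j\in U$ is undiscovered, the pair $ij$ has not been examined. We couple its edge indicator with the $\Poi(p_{ij})$ number of children of type $j$, and declare failure if they differ. This has probability at most $p_{ij}^2$. When $j$ is already discovered, we declare failure if that Poisson number is nonzero, or if $ij$ is an unexamined pair that turns out to be an edge. This has probability at most $2\lambda/n$. We also declare failure if more than $2N$ vertices are discovered, which has probability $n^{-\omega(1)}$ by the proof of Lemma~\ref{lmm:structure}(b).

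If there is no failure, the balls and the trees agree, and we give them the same marks. The probability of failure is at most
\[
2N\big(\lambda^2/n+4N\lambda/n\big)+n^{-\omega(1)}=n^{-1+o(1)}.
\]
Let $X_u$ be the indicator of the property at $u$, and let $\overline x_u$ be its probability in $\calT_n(u)$. The coupling gives $\E[(X_u-\overline x_u)(X_v-\overline x_v)]\le n^{-1+o(1)}$, uniformly in $u\ne v$. So $\E\big(\sum_u(X_u-\overline x_u)\big)^2\le n^{1+o(1)}$, and Markov's inequality finishes the proof. \qed

\subsubsection{Proof of Lemma~\ref{lmm:anchored}}

If $\zeta=0$ then $\rho_k=0$, and there is nothing to prove. Otherwise fix $0<z<\zeta$. In $\calT_n(u)$, keep only the edges of $H$ and the types in $U_0$.

Suppose that a property of an individual and its descendants has probability $f(j)$ when the individual has type $j$. Define its \emph{mass} as $q=\sum_{j\in U_0}\frac{w_j}{n\ow}f(j)$. An individual of type $i$ has $\Poi(s^2w_iq)$ children with the property. So the property of having such a child has mass
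\[
\phi_n(q)=\sum_{j\in U_0}\frac{w_j}{n\ow}\big(1-e^{-s^2w_jq}\big).
\]
The functions $\phi_n$ are increasing and concave. They converge to $\phi$ pointwise, and hence uniformly on $[0,1]$. We claim that, for a child of the root, the property of lying on an arm from the root has mass at least $z$.

\emph{Case $\theta>0$.} Let $q_t$ be the mass of being a seed or having a seed descendant within $t$ generations. Then $q_0\to\theta$ and $q_{t+1}=\theta+(1-\theta)\phi_n(q_t)+o(1)$. So for fixed $t$, $q_t$ converges to the iterate $\Phi^{t+1}(0)$. Since $\Phi$ is increasing and concave with $\Phi(0)>0$, its fixed point is unique, and these iterates increase to $\zeta$. Taking $t$ to be a large constant proves the claim.

\emph{Case $\theta=0$.} Strict concavity gives $\phi(z)>z$. So there is a constant $\eta>0$ with $\phi_n(z)\ge(1+\eta)z$ for large $n$. By concavity and monotonicity,
\begin{equation}\label{eq:growth}
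\phi_n(x)\ge\min\{(1+\eta)x,\,z\}\qquad(x\ge0).
\end{equation}
By \eqref{eq:count}, $\alpha=\sum_{j\in A}w_j/(n\ow)=\Theta(a^{2-\beta})$, so $\alpha\ge K^{-\beta}$.

For $1\le t\le D$, consider the following property of an individual in generation $t$: it starts a descending path to generation $D$ whose vertices in generations divisible by $g$ all have types in $A$. Let $q_t$ be its mass. Then $q_D=\alpha$, and for $t<D$,
\[
q_t=\phi_n(q_{t+1})\quad\text{if }g\nmid t,\qquad q_t=\sum_{j\in A}\frac{w_j}{n\ow}\big(1-e^{-s^2w_jq_{t+1}}\big)\quad\text{if }g\mid t.
\]
Suppose that $g\mid t$ and $q_t\ge\alpha/2$. Since $g\ge L^2$, we have $(1+\eta)^{g-1}\alpha/2\ge1$. So \eqref{eq:growth} gives $q_{t-g+1}\ge z$. If $t>g$, this in turn gives $q_{t-g}\ge\alpha(1-e^{-\Omega(a)})\ge\alpha/2$. Downward induction from $t=D$ yields $q_1\ge z$, which is the claim.

Arms through different children share only the root. So for $u\in U_0$, the root of $\calT_n(u)$ is $k$-anchored with probability at least $\theta_n+(1-\theta_n)\prob{\Poi(s^2w_uz)\ge k}$. The sum of these bounds over $u\in U_0$, divided by $n$, converges to $\theta+(1-\theta)\prob{\Poi(s^2Wz)\ge k}$. This exceeds $\rho_k-\epsilon/2$ when $z$ is close to $\zeta$. Being $k$-anchored is a local property, so Lemma~\ref{lmm:local} completes the proof. \qed

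\subsubsection{Proof of Lemma~\ref{lmm:loose}}

Let $\calT$ be the branching process whose root has weight $W$, and in which an individual of weight $w$ has $\Poi(w)$ children. The children have independent weights with law $x\,\prob{W\in dx}/\ow$. Edges are marked as in $\calT_n(u)$, and seeds have probability $\theta$. Let $u$ be uniform in $U$ and let $M$ be fixed. The weights converge in law and in mean, and $W$ has no atoms. So the first $M+1$ generations of $\calT_n(u)$, with their marks and the indicators of having weight at most $M$, converge in distribution to those of $\calT$.

The \emph{progeny} of an individual of $\calT$ consists of itself and its descendants along edges of $H$. Call the individual \emph{live} if its progeny is infinite or contains a seed. For a non-root individual, the probability that its progeny contains a seed or reaches depth $t$ is $\Phi^t(1)$, which decreases to $\zeta$. So the root has $\Poi(s^2W\zeta)$ live $H$-children. With probability $1-\rho_k$, it is not a seed and has exactly $j$ of them for some $j<k$. In that event, the root and the progenies of its other $H$-children form a finite set, which is a $j$-cluster for all large $M$.

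We may therefore choose $M>w_-$ such that, for $k=1,2,3$, the root is $j$-loose for some $j<k$ with probability at least $1-\rho_k-\epsilon/2$. Moreover, let $\tau$ be any tree on at most $M$ vertices. With positive probability the whole of $\calT$ is isomorphic to $\tau$, has all edges in $H$, has no seed, and has all weights at most $M$.

By Lemma~\ref{lmm:local}, (a) and (b) hold with room to spare if clusters are computed in $J[U]$ and $H[U]$; here we use $|U|=n-o(n)$. Such a cluster is also a cluster in the full graphs unless one of at most $M+M^2$ vertices, each of weight at most $M$, has a $G_0$-neighbor outside $U$. Given $F$ and its marks, this has probability at most $(M+M^2)M\sum_{i\notin U}w_i/(n\ow)=o(1)$. By Markov's inequality, with high probability only $o(n)$ vertices lose their clusters. \qed

\subsubsection{Proof of Lemma~\ref{lmm:switch}}

By conditioning on the estimator's randomness and using Jensen's inequality, we may assume that it is deterministic. A \emph{configuration} is a tuple $\xi=(G_1,G_2^\circ,S,\pi)$. Its probability $\mathbb P(\xi)$ is $\mathbb P(S)/n!$ times a product over vertex pairs $e$. The factor of $e$ is
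\[
s^2p_e,\qquad s(1-s)p_e,\qquad\text{or}\qquad1-(2s-s^2)p_e,
\]
according as $e$ lies in both, a specified one, or neither of $G_1$ and $G_2^\circ$.

\emph{The switch.} Fix $j\in\{0,1,2\}$. Take $\xi\in\calG$ and a vertex $u$ counted by $Y_j(\xi)$, and fix a $j$-cluster $T$ of $u$. By (C3), at most $M+M^2+M^3$ vertices are within $J$-distance two of $T$. So there are at least $cn/2$ different $0$-clusters $T'$, at $J$-distance at least three from $T$, with $H[T']$ isomorphic to $H[T]$. For each such $T'$ fix an isomorphism. Let $\sigma$ be the involution that exchanges $T$ and $T'$ along it and fixes all other vertices. Define
\[
\xi'=\big(G_1,\ \sigma(G_2^\circ),\ S,\ \pi'\big),\qquad\pi'=\pi\circ\sigma.
\]
Since $\sigma$ fixes every seed, $\xi$ and $\xi'$ give the same observation, and hence the same output $\calR$. The pair $(u,\pi(u))\in\calR$ is fake under $\xi'$, because $\sigma(u)\ne u$.

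\emph{Its cost.} Let $H'$ and $J'$ be the intersection and union graphs of $\xi'$. Pairs that avoid $T\cup T'$ keep their state. So do pairs inside $T\cup T'$, by (C1) and because no edge of $J$ joins $T$ to $T'$. As $T$ and $T'$ have no common $J$-neighbor, no edge of $H'$ leaves $T\cup T'$. So $T$ and $T'$ are components of $H'$, and $H'$ has exactly $j$ fewer edges than $H$. The sizes of the two observed graphs are unchanged, so $J'$ has exactly $j$ more edges than $J$.

Only $O(M^2)$ pairs change state. By (C3), their endpoints have weights in $[w_-/2,M]$. Since $0<s<1$, the factor of each such pair is $\Theta(1/n)$ if it is an edge of the union graph, and $\Theta(1)$ if not. Therefore
\begin{equation}\label{eq:ratio}
\mathbb P(\xi')\ge c'n^{-j}\,\mathbb P(\xi)
\end{equation}
for a constant $c'>0$.

\emph{Its multiplicity.} At most $M!$ triples $(\xi,u,T')$ give the same $(\xi',u)$. Indeed, $\xi'$ determines $\calR$, and so the partner $v=\pi(u)$ of $u$ in $\calR$. This determines $\sigma(u)=(\pi')^{-1}(v)$. The sets $T$ and $T'$ are the components of $u$ and $\sigma(u)$ in $H'$. There remain at most $M!$ choices of $\sigma$, and $\sigma$ and $\xi'$ determine $\xi$.

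Let $Z_j(\xi')$ be the number of $u$ for which $(\xi',u)$ arises from some triple. Then $Z_j\le Z$. Summing \eqref{eq:ratio} over all triples gives
\begin{equation}\label{eq:switch}
\tfrac12cc'\,n^{1-j}\,\E[Y_j\ind_\calG]\le M!\;\E Z_j.
\end{equation}
Since $Z_j\le Z\le n$, this proves the first two bounds.

\emph{The case $j=2$.} Let $x,y$ be the two $H$-neighbors of $u$ outside $T$. Then $ux$ and $uy$ are edges of $G_1$, while $\sigma(u)x$ and $\sigma(u)y$ are edges of $\sigma(G_2^\circ)$. So $u$ lies on a $4$-cycle of $J'$ whose vertices have weight at most $M$. Let $N_4$ be the number of such cycles in the union graph of a configuration. Then $Z_2\le4N_4\ind_{\{Z\ge1\}}$.

Edges between vertices of weight at most $M$ have probability $O(1/n)$, and a union of two $4$-cycles has at least as many edges as vertices. Hence $\E N_4^2=O(1)$. By the Cauchy--Schwarz inequality, $\E Z_2=O\big(\sqrt{\prob{Z\ge1}}\big)$. Substituting this in \eqref{eq:switch} proves the third bound. \qed

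\end{document}
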